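# The sharp range of weighted mixed-norm estimates for circular averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $0<\alpha\le2$ we determine, up to the boundary, all exponents for which circular averages map $L^p(\mathbb R^2)$ into $L^q_x(\nu;L^s_r)$ for all $\alpha$-dimensional measures $\nu$. This proves a conjecture of Pang and Wang. We also prove the conjecture of Ham, Ko and Lee on circular averages relative to fractal measures in the remaining range $1<\alpha<3-\sqrt3$. The main new tool is a two-ends incidence estimate for light planks.

## 1. Introduction

Let $\mathcal Af(x,r)$ be the mean of $f$ over the circle with centre $x\in\mathbb R^2$ and radius $r$. Put $B=B(0,1/4)$ and $I=[1,2]$. For a Borel measure $\nu$, put $\langle\nu\rangle_\alpha=\sup_{x,\,0<\rho\le1}\rho^{-\alpha}\nu(B(x,\rho))$. We study the estimate
$$\|\mathcal Af\|_{L^q(B,\nu;L^s(I))}\le C\langle\nu\rangle_\alpha^{1/q}\|f\|_p \tag{1}$$
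for measures $\nu$ on $\mathbb R^2$, and the estimate
$$\|\mathcal Af\|_{L^q(\mathbb R^2\times I,\mu)}\le C\langle\mu\rangle_\alpha^{1/q}\|f\|_p \tag{2}$$
for measures $\mu$ on $\mathbb R^3$. The constant must be independent of the measure and of the Borel function $f$.

### Previous results

Pang and Wang [PW], following Oberlin and Oberlin [OO], proved (1) in two cases:

- $0<\alpha\le1$, $p=q=3$ and $s<3/(1-\alpha)$;
- $1<\alpha\le2$, $p=q=2$ and $s<2/(2-\alpha)$.

They also found necessary conditions for (1), and conjectured that these are sufficient up to the boundary.

The case $\alpha=2$, $s=\infty$ is due to Bourgain [B] and Schlag [S]. For $1<\alpha\le2$, Ham, Ko and Lee [HKL] conjectured that (2), and hence (1) with $s=\infty$, holds when
$$\frac1q\le\frac1p<\frac\alpha q,\qquad \frac3p<1+\frac{\alpha-1}q. \tag{3}$$
They showed that the closure of this range is necessary. They proved (2) under the extra hypothesis $p>(6-2\alpha)/\alpha$, which is redundant when $\alpha\ge3-\sqrt3$. Estimate (2) is also known for $p=q>3$ and all $\alpha>1$, by work of Chang, Dosidis and Kim [CDK] building on [W2, PYZ]. For $1<\alpha\le6/5$ and $p=q$, these results give $p>3$, while the conjectured range is $p>4-\alpha$.

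Related recent work includes the weighted estimates of Gan, Oh and Shin [GOS], which in the plane concern $\alpha=2$, and Xie's circular Furstenberg estimate [X].

### New results

**Theorem 1.** *Let $0<\alpha\le2$ and $1\le p,q,s\le\infty$. Put $\bar q=\max(p,q)$ and*
$$\Phi=\max\Big\{\frac1p-\frac\alpha{\bar q},\ \ \frac3{2p}-\frac12-\frac{(\alpha-1)_+}{2\bar q},\ \ \frac2p-1\Big\}.$$
*Then (1) holds if $1/s>\Phi$ and fails if $1/s<\Phi$.*

This is the range determined by the examples of [PW], so Theorem 1 proves their conjecture. For example, when $p=q=2$ and $1<\alpha\le2$, the range becomes $s<4/(2-\alpha)$. When $\alpha\le1$, the sharp range $s<p/(1-\alpha)$ holds for every finite $p=q\ge1+2\alpha$. On the boundary $1/s=\Phi$ we obtain (1) with a loss $R^\varepsilon$ at frequency $R$. We do not decide when this loss can be removed.

**Theorem 2.** *For every $1<\alpha\le2$, estimate (2) holds in the whole range (3).*

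**Corollary 3.** *Let $1<p<s\le\infty$ with $1+1/s>2/p$, and let $f\in L^p_{\rm loc}$. The set of $x$ for which $\mathcal A|f|(x,\cdot)\notin L^s(I)$ has Hausdorff dimension at most $1-p/s$ if $1+2/s>3/p$, and at most $4-p-2p/s$ otherwise.*

For $p=2$ and $4<s<\infty$, the bound is $2-4/s$, compared with $2-2/s$ in [PW].

Apart from standard Fourier analysis and interpolation, we use one external result. *Pseudo-circles* are closed Jordan curves, any two of which are disjoint or meet in exactly two points, where they cross. A *lens* consists of two arcs, on different curves, with the same endpoints. Two lenses *overlap* if they share a subarc.

**Lens theorem** (Marcus and Tardos [MT, Lemma 10]). *A family of pairwise non-overlapping lenses formed by $N\ge2$ pseudo-circles has $O(N^{3/2}\log N)$ members.*

Sections 2 and 3 prove incidence estimates for planks. Sections 4 and 5 deduce the estimates at the vertices of the range, and Section 6 completes the proofs.

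## 2. Plank configurations

Let $\mathcal Q$ be the space of real polynomials of degree at most two, identified with $\mathbb R^3$ by $z\mapsto(z(0),z'(0),z'')$. For $\theta\in[0,1]$ we have $|z|\sim|z(\theta)|+|z'(\theta)|+|z''|$.

For an integer $\Lambda\ge1$, let $\Theta_\Lambda=\Lambda^{-1}\mathbb Z\cap[0,1)$. A *plank* with direction $\theta\in\Theta_\Lambda$ is a set
$$T=\{z:\ \lfloor z(\theta)\rfloor=i,\ \lfloor z'(\theta)/\Lambda\rfloor=j,\ \lfloor z''/\Lambda^2\rfloor=l\},\qquad i,j,l\in\mathbb Z.$$
Each pair $(z,\theta)$ determines one plank, the one with direction $\theta$ that contains $z$.

A *configuration* is a finite nonempty set $\mathcal I\subset\mathcal Q\times\Theta_\Lambda$. We write $X$ for its projection to $\mathcal Q$, and $Y(z)=\{\theta:(z,\theta)\in\mathcal I\}$. We write $W$ for the number of planks determined by its elements.

**Proposition 4.** *Given $\varepsilon>0$, let $k$ be a sufficiently large perfect square. Let $\Lambda=D^k$ for an integer $D\ge2$. Suppose that a configuration has $|X|\le\Lambda^7$, that $|Y(z)|=H$ for all $z\in X$, and that*
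$$|X\cap B(z,t)|\le Kt^\alpha\qquad(z\in\mathcal Q,\ t\ge1). \tag{4}$$
*Then the following hold, with constants independent of $D$ and of the configuration.*

*(a) If $1\le\alpha\le2$, then $|X|H^{(7-\alpha)/2}\lesssim K\Lambda^{\alpha+1+\varepsilon}W$.*

*(b) If $1\le\alpha\le2$, then $|X|H^{2\alpha+1}\lesssim K\Lambda^{\alpha+1+\varepsilon}W^\alpha$.*

*(c) If $0<\alpha\le1$, and also $|X\cap T\cap B(z,t)|\le K't^\alpha$ for all planks $T$, all $z$ and all $t\ge1$, then*
$$|X|H^{1+2\alpha}\lesssim K^\alpha (K')^{1-\alpha}\Lambda^{2\alpha+\varepsilon}W.$$

### Conventions for Sections 2 and 3

We may assume $1\le K,K'\le|X|$. If Proposition 4 fails for a given $k$, it fails along a sequence of configurations with $D\to\infty$. We therefore work with sequences in which the *depth* $k$ is fixed, $D\to\infty$, and $|X|$ is at most a fixed power of $D$. We pass to subsequences freely.

We write $A\lessapprox A'$ for $A\le D^{o(1)}A'$, and $A\approx A'$ if this holds in both directions. Such bounds are uniform over the points and fibres involved. A statement proved for all sequences holds uniformly over families of configurations, as one sees by applying it to the worst member. **Every $O(\cdot)$ has an absolute constant, independent of $k$.**

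### Uniform configurations

Write $[t]_a=\lfloor t/D^a\rfloor$ and $\theta_u=D^{-u}\lfloor D^u\theta\rfloor$. For integers $0\le u\le k$ and $0\le a,b,c\le2k$, consider the functions $z$, $\theta_u$, $[z'']_c$,
$$S_{a,b,c}=\big(\theta,[z(\theta)]_a,[z'(\theta)]_b,[z'']_c\big),$$
$$P_{u,a}=\big(\theta_u,[z(\theta_u)]_a,[z'(\theta_u)]_{a+u},[z'']_{a+2u}\big)$$
on $\mathcal I$. A *variable* is a tuple of these functions. Up to repetition of entries, there are finitely many variables. We call $\mathcal I$ *uniform* if, for each variable, all nonempty fibres have the same size up to $\approx$. The following regularization is standard.

**Lemma 5.** *Every configuration $\mathcal I$ has a uniform subset of size $\approx|\mathcal I|$.*

*Proof.* List the variables as $F_1,\dots,F_N$. Pigeonholing gives numbers $d_j$ and a subset $\mathcal I_1$ of size at least $|\mathcal I|/A$, with $A\approx1$, such that the $F_j$-fibre in $\mathcal I$ of each element of $\mathcal I_1$ has size in $[d_j,2d_j)$. Thus $|F_j(\mathcal I_1)|\le|\mathcal I|/d_j$. Repeatedly delete from $\mathcal I_1$ any nonempty $F_j$-fibre with fewer than $d_j/(2NA)$ remaining elements. At most $|\mathcal I|/(2A)$ elements are deleted in total, and the remaining set is uniform. ∎

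Suppose $|Y(z)|\approx H$ for all $z\in X$. Then this remains true for the uniform subset, and $|X|$ changes by a factor $\approx1$. Also $W$ does not increase. So we may assume uniformity when proving lower bounds for $W$.

For a uniform configuration, define $h(F)$ by $|F(\mathcal I)|=D^{h(F)+o(1)}$, and put $h(F\mid G)=h(F,G)-h(G)$. We will use two immediate facts.

- On every fibre of $G$, the variable $F$ takes $\approx D^{h(F\mid G)}$ values.
- If each fibre of $G'$ meets $O(1)$ fibres of $G$, then $h(F\mid G')\le h(F\mid G)$.

Define
$$g(u)=h(\theta_u\mid z),\qquad n(u,a)=h(z\mid P_{u,a}),\qquad n(a)=n(0,a),$$
$$m(a,b,c)=h(z\mid S_{a,b,c}),\qquad M(c)=m(0,\min(c,k),c).$$
Thus each $D$-adic cube of side $D^a$ that meets $X$ contains $\approx D^{n(a)}$ points of $X$. The functions $m$ and $M$ are nondecreasing in each argument, and $g(0)=0$. Moreover,
$$0\le g(u+1)-g(u)\le1,\qquad 0\le n(a+1)-n(a)\le3,\qquad n(u,a)\le n(a+2u).$$
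The quantity we must bound is
$$|\mathcal I|/W\approx D^{M(2k)}=D^{n(k,0)}.$$

## 3. The incidence estimates

In Lemmas 6–8 the configuration is uniform.

### 3.1. Tangencies

The first lemma is a form of Wolff's tangency bound [W3]. The idea of perturbing tangencies into lenses comes from [PYZ].

**Lemma 6.** *Let $1\le c=a+2u\le2k$. If $h([z'']_{c-1}\mid P_{u,a})>0$, then*
$$n(u,a)\le n(c)-2g(u)+8.$$

*Proof.* Write $P=P_{u,a}$ and $\rho=D^{-u}$. Since $(z,P)$ and $(z,\theta_u)$ determine each other, $h(P)=h(z)+g(u)-n(u,a)$.

Say that $Z\subset X$ *spans* a fibre of $P$ if two polynomials $z,w\in Z$ occur in that fibre and $z''-w''\ge D^{c-1}$. We claim that $Z$ spans
$$O\big(D|Z|^{3/2}\log(2+|Z|)\big) \tag{5}$$
fibres.

Choose such a pair for each spanned fibre. Let $v=z-w$, and let $\tau$ be the value of $\theta_u$ on the fibre. Then
$$|v(\tau)|\le D^a\le D\rho^2v'',\qquad |v'(\tau)|\le D^{a+u}\le D\rho v''.$$
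Replace every $z\in Z$ by $\tilde z=z-2D\rho^2z''$. The difference $\tilde v=\tilde z-\tilde w$ satisfies
$$\tilde v(\tau)<0,\qquad \tilde v(\tau\pm4D\rho)\ge(-3D-4D^2+8D^2)\rho^2v''>0.$$
So the graphs of $\tilde z$ and $\tilde w$ form a lens lying over $(\tau-4D\rho,\tau+4D\rho)$.

These inequalities survive a small perturbation. We may therefore assume that there are no tangencies or triple points, and that the leading coefficients are distinct. The graphs then have the same vertical order near $+\infty$ and $-\infty$. Hence they can be truncated and closed up by disjoint nested arcs to form pseudo-circles.

Two of our lenses can overlap only if they share a polynomial and their values of $\tau\in\rho\mathbb Z$ differ by at most $8D\rho$. A polynomial and a value of $\tau$ determine the fibre, so each lens overlaps $O(D)$ others. Greedy selection and the lens theorem give (5).

Now form $Z$ by keeping each point of $X$ independently with probability $\min(1,D^{2-n(u,a)})$. By hypothesis, $[z'']_{c-1}$ takes two distinct non-adjacent values on each fibre of $P$, once $D$ is large. It takes at most $D$ values there, so by uniformity each value is taken by $\gtrapprox D^{n(u,a)-1}$ polynomials of the fibre. Thus each fibre is spanned with probability $1-o(1)$.

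The polynomials in a fibre form a set of diameter $O(D^c)$. They therefore lie in a fixed dilate $Q^*$ of one of the $\approx D^{h(z)-n(c)}$ cubes $Q$ of side $D^c$ that meet $X$. Since $n(u,a)\le n(c)$, the second moment of the binomial distribution gives
$$\mathbb E|Z\cap Q^*|^{3/2}\lessapprox D^{\frac32(n(c)-n(u,a)+2)}.$$
Apply (5) to each $Z\cap Q^*$, sum, and take expectations. We get
$$h(z)+g(u)-n(u,a)\le1+h(z)-n(c)+\tfrac32\big(n(c)-n(u,a)+2\big),$$
which is the assertion. ∎

The next lemma adds a Córdoba-type count of transverse intersections. It is a localized version of the Kaufman-type bounds in [PYZ, FLO].

**Lemma 7.** *For each integer $0\le c_0\le2k$ there are integers $b,u\in[0,k]$ such that $c=b+u\le c_0$ and*
$$M(c_0)=M(c)\le n(c)-g(b)-g(u)+9.$$

*Proof.* Let $c$ be least with $M(c)=M(c_0)$. If $c=0$, use $M(0)\le n(0)$. Otherwise let $b$ be the least integer in $[c/2,\min(c,k)]$ with $m(0,b,c)=M(c)$. Put
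$$u=c-b,\qquad a=b-u\ge0,\qquad S=S_{0,b,c},\qquad P=P_{u,a}.$$
If $(z,\theta)$ and $(w,\theta)$ lie in one fibre of $S$, Taylor's formula gives
$$|(w-z)(\theta_u)|\lesssim D^a,\qquad|(w-z)'(\theta_u)|\lesssim D^{a+u},\qquad|(w-z)''|\le D^{a+2u}. \tag{6}$$
So each fibre of $S$ meets $O(1)$ fibres of $P$. It suffices to prove
$$M(c)+g(b)-g(u)-1\ \le\ n(u,a)\ \le\ n(c)-2g(u)+8. \tag{7}$$

*Upper bound.* This is trivial if $u=0$. If $u\ge1$, then $b\le c-1$, so
$$m(0,b,c-1)\le M(c-1)<M(c)=m(0,b,c).$$
Hence
$$h([z'']_{c-1}\mid P)\ge h([z'']_{c-1}\mid S)=m(0,b,c)-m(0,b,c-1)>0,$$
and Lemma 6 applies.

*Lower bound.* If $a\le1$, use $M(c)\le n(u,a)$ and $g(b)-g(u)\le1$. Let $a\ge2$. Then $b-1\ge c/2$, so $m(0,b-1,c)<M(c)$.

Fix a value $(z,\tau)$ of $(z,\theta_u)$. Choose $\approx D^{g(b)-g(u)}$ directions $\theta\in Y(z)$ with $\theta_u=\tau$ and with distinct values of $\theta_b$. For each of them, the $S$-fibre of $(z,\theta)$ contains $\approx D^{M(c)}$ pairs $(w,\theta)$. Discard those with $|(w-z)'(\theta)|\le D^{b-1}$. They lie in three fibres of $S_{0,b-1,c}$, so they form a negligible proportion.

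For fixed $w$, the set where $|w-z|\le1$ and $|(w-z)'|\ge D^{b-1}$ is covered by two intervals of length $2D^{1-b}$. Thus $w$ occurs for $O(D)$ of the chosen directions. We have found $\gtrapprox D^{M(c)+g(b)-g(u)-1}$ distinct polynomials $w$. By (6), all the pairs $(w,\theta)$ lie in $O(1)$ fibres of $P$. This proves (7). ∎

### 3.2. A hairbrush bound

The following count is in the spirit of Wolff's hairbrush argument [W1]. It quantifies the fact that light rays in $\mathbb R^{2+1}$ form no triangles.

**Lemma 8.** *Suppose $k\ge1$, $g(1)>0$ and $k\le a\le2k$. Then, for some integer $c\in[a,2k]$,*
$$2\big(M(2k)-M(a)\big)\le n(c)-n(a)-g(c-a)+5.$$

*Proof.* For $a\le c\le2k$ put $t(c)=h([z'']_a\mid S_{a,a,c})$. This function is nondecreasing, $t(a)=0$, and
$$M(2k)-M(a)=h([z'']_a\mid S_{0,k,2k})\le t(2k).$$
Let $c$ be least with $t(c)=t(2k)$. If $c=a$ there is nothing to prove. So assume $c>a$, in which case $t(c-1)<t(c)$.

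Fix $(z_*,\vartheta)\in\mathcal I$. Choose triples $(z,\theta,w)$ in three steps.

1. In the $S_{a,a,c}$-fibre of $(z_*,\vartheta)$, choose $\approx D^{t(c)}$ pairs $(z,\vartheta)$ with distinct values of $[z'']_a$.
2. For each $z$, choose $\approx D^{g(c-a)}$ directions $\theta\in Y(z)$ with distinct values of $\theta_{c-a}$ and with $|\theta-\vartheta|\ge1/D$. The last condition excludes only $\lessapprox D^{g(c-a)-g(1)}$ values.
3. In the $S_{a,a,c}$-fibre of each $(z,\theta)$, choose $\approx D^{t(c)}$ pairs $(w,\theta)$ with distinct values of $[w'']_a$ and with $|w''-z''|\ge D^{c-1}$. The last condition excludes only $\lessapprox D^{t(c-1)}$ values.

There are $\approx D^{2t(c)+g(c-a)}$ triples. Every $w$ is within $O(D^c)$ of $z_*$, so the polynomials $w$ occupy $\lessapprox D^{n(c)-n(a)}$ cubes of side $D^a$. It remains to show that each cube arises from $O(D^5)$ triples.

Put $\ell=D^{c-a}$ and
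$$d=\vartheta-\theta,\qquad x=\frac{(z-z_*)''}{2D^a},\qquad y=\frac{(w-z)''}{2D^a},\qquad v=\frac{w-z_*}{D^a}.$$
Then $1/D\le|d|\le1$ and $\ell/(2D)\le|y|\le\ell$. Expanding $z-z_*$ at $\vartheta$ and $w-z$ at $\theta$ gives
$$v(\vartheta)=yd^2+O(1),\qquad v'(\vartheta)=2yd+O(1),\qquad v''=2(x+y).$$
So the cube containing $w$ determines $yd^2$, $yd$ and $x+y$ up to $O(1)$. Let $\tilde d,\tilde x,\tilde y$ belong to a second triple with the same cube. Then
$$yd(d-\tilde d)=(yd^2-\tilde y\tilde d^2)-\tilde d(yd-\tilde y\tilde d)=O(1),$$
so $|d-\tilde d|\lesssim D^2/\ell$. Next,
$$(y-\tilde y)d=(yd-\tilde y\tilde d)+\tilde y(\tilde d-d)=O(D^2),$$
so $y-\tilde y$ and $x-\tilde x$ are $O(D^3)$. This leaves $O(D^3)$ choices of $z$, then $O(D^2)$ choices of $\theta$, and then one choice of $w$. ∎

### 3.3. The two-ends estimate

Call a configuration *$\sigma$-Frostman* if there is $H$ such that, for all $z\in X$ and all $D$-adic intervals $J\subset[0,1)$ of length at least $1/\Lambda$,
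$$|Y(z)|\approx H,\qquad|Y(z)\cap J|\lessapprox|J|^\sigma H.$$
This property survives Lemma 5. For a uniform configuration it says that $g(u)\ge\sigma u$ for all $u$.

In this subsection $1\le\alpha\le2$, and in place of (4) we assume only
$$|X\cap Q|\lessapprox KD^{\alpha c}\quad\text{for $D$-adic cubes $Q$ of side $D^c$, }0\le c\le2k. \tag{8}$$
Write $K=D^{\kappa+o(1)}$.

The key step uses Lemma 7 below a suitably chosen scale and Lemma 8 above it.

**Lemma 9.** *Let $0<\sigma\le1$ and $k\ge1$. A $\sigma$-Frostman configuration satisfying (8) has*
$$|\mathcal I|/W\lessapprox D^{O(1)}K\Lambda^{\frac32(\alpha-\sigma)}.$$

*Proof.* Assume uniformity. Put $G(c)=n(c)-\sigma c$ and $\gamma=(\alpha-\sigma)k\ge0$. By (8), $G\le\kappa+\gamma$ on $[0,k]$ and $G\le\kappa+2\gamma$ on $[0,2k]$. Lemma 7 gives
$$M(a)\le\max_{c\le a}G(c)+9. \tag{9}$$
If $G\le\kappa+\gamma$ on all of $[0,2k]$, we are done.

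Otherwise let $a$ be the least integer in $[k,2k]$ with $G(a)\ge\kappa+\gamma$. Then $G\le\kappa+\gamma+3$ on $[0,a]$, so $M(a)\le\kappa+\gamma+12$ by (9). By Lemma 8, for some $c$,
$$2\big(M(2k)-M(a)\big)\le G(c)-G(a)+5\le\gamma+5.$$
Hence $M(2k)\le\kappa+\frac32\gamma+O(1)$. ∎

We now replace $\Lambda^\sigma$ by $H$, assuming only a very small Frostman exponent. The decomposition into blocks of scales is of the kind used in [OS].

**Proposition 10.** *Let $L\ge2$ be an integer and let $0\le k\le L^2$. A $(1/L)$-Frostman configuration of depth $k$ satisfying (8) has*
$$W\gtrapprox D^{-O(L)}K^{-1}|X|\,H^{5/2}\Lambda^{-3\alpha/2}.$$

*Proof.* Assume uniformity, and put
$$\Gamma(u)=\max_{0\le a\le2(k-u)}\big(n(u,a)-\alpha a\big).$$
Then $\Gamma(0)\le\kappa$ and $|\mathcal I|/W\approx D^{\Gamma(k)}$.

*One block.* Let $u<v$ and $0<\sigma\le1$. Suppose that $g(j)-g(u)\ge\sigma(j-u)$ for $u\le j\le v$. We claim that
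$$\Gamma(v)\le\Gamma(u)+\tfrac32(\alpha-\sigma)(v-u)+O(1). \tag{10}$$
Fix $0\le a\le2(k-v)$. For each value $\tau$ of $\theta_u$, define a configuration of depth $v-u$ by
$$\mathcal I_\tau=\big\{(\tilde z,D^u(\theta_v-\tau)):(z,\theta)\in\mathcal I,\ \theta_u=\tau\big\},\qquad\tilde z(\phi)=D^{-a}z(\tau+D^{-u}\phi).$$
It is $\sigma$-Frostman, by the hypothesis on $g$. For $c\le2(v-u)$, its cubes of side $D^c$ correspond exactly to fibres of $P_{u,a+c}$, and $a+c\le2(k-u)$. So it satisfies (8) with constant $D^{\Gamma(u)+\alpha a}$. Its planks correspond exactly to the values of $P_{v,a}$ with $\theta_u=\tau$.

Apply Lemma 9 to each $\mathcal I_\tau$ and sum over $\tau$. This gives
$$h(z,\theta_v)\le h(P_{v,a})+\Gamma(u)+\alpha a+\tfrac32(\alpha-\sigma)(v-u)+O(1).$$
Since $h(z,\theta_v)-h(P_{v,a})=n(v,a)$, the claim (10) follows.

*Choice of blocks.* For $1\le i\le L$, put $\sigma_i=i/L$, and let $u_i$ minimize $g(u)-\sigma_iu$ over the integers in $[0,k]$. We can take $u_1=0$, by the Frostman condition. We can take $u_L=k$, because $g(u)-u$ is nonincreasing. Minimality gives $g(j)-g(u_i)\ge\sigma_i(j-u_i)$ for all $j$. In particular,
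$$\sigma_i(u_{i+1}-u_i)\le g(u_{i+1})-g(u_i)\le\sigma_{i+1}(u_{i+1}-u_i).$$
It follows that $u_i\le u_{i+1}$ and that $\sum_i\sigma_i(u_{i+1}-u_i)\ge g(k)-k/L$.

Summing (10) over the blocks $[u_i,u_{i+1}]$ of positive length, we obtain
$$\Gamma(k)\le\kappa+\tfrac32\big(\alpha k-g(k)\big)+O(L).$$
Since $H\approx D^{g(k)}$ and $|\mathcal I|\approx|X|H$, this is the assertion. ∎

### 3.4. Proof of Proposition 4

Let $k=L^2$. A loss $D^{O(L)}=\Lambda^{O(1/L)}$ is acceptable when $L$ is large, and we suppress such losses in the notation.

For (a) and (b) we use Wolff's two-ends reduction [W1] and the Lorentz rescaling of [HKL]. For each $z$, choose a $D$-adic interval $J(z)\subset[0,1)$, of length at least $1/\Lambda$, that maximizes $|Y(z)\cap J|\,|J|^{-1/L}$. Then $|Y(z)\cap J(z)|\ge D^{-L}H$. By pigeonholing, we may assume that $|J(z)|=\rho$ and $H'\le|Y(z)\cap J(z)|<2H'$ for all $z$. Here
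$$D^{-L}H\lesssim H'\le\rho\Lambda. \tag{11}$$

For $J=[\tau,\tau+\rho)$, let $X_J$ be the set of polynomials $z(\tau+\rho\,\cdot)$ with $J(z)=J$. Give each of them the directions $\rho^{-1}((Y(z)\cap J)-\tau)$. By maximality, this is a $(1/L)$-Frostman configuration with parameter $\rho\Lambda$. Its planks correspond to original planks with direction in $J$. So if $W_J$ is their number, then $W\ge\sum_JW_J$.

The preimage of a ball of radius $t$ under this rescaling lies in a box of dimensions $O(t)\times O(t/\rho)\times O(t/\rho^2)$. That box is covered by $O(1/\rho)$ balls of radius $t/\rho$. Thus $X_J$ satisfies (4) with a constant $K_\rho\sim K\rho^{-1-\alpha}$.

**(a)** Proposition 10 gives
$$W\gtrapprox\sum_J\frac{|X_J|}{K_\rho}(H')^{5/2}(\rho\Lambda)^{-3\alpha/2}\approx\frac{|X|}{K\Lambda^{1+\alpha}}(H')^{5/2}(\rho\Lambda)^{1-\alpha/2}.$$
Now use (11) and $\alpha\le2$.

**(b)** Let $X_J'$ be a maximal subset of $X_J$ having at most $\ell(Q)$ points in each dyadic cube $Q$ of side $\ell(Q)\ge1$. Every point of $X_J$ lies in a cube for which equality holds. The maximal such cubes $Q_i$ are disjoint, so
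$$|X_J|\lesssim K_\rho\sum_i\ell(Q_i)^\alpha\le K_\rho\Big(\sum_i\ell(Q_i)\Big)^\alpha\le K_\rho|X_J'|^\alpha.$$
Apply Proposition 10 to $X'_J$, with dimension $1$ and constant $O(1)$. Since $1/\alpha\le1$, we get
$$W\gtrapprox\sum_J\Big(\frac{|X_J|}{K_\rho}\Big)^{1/\alpha}\frac{(H')^{5/2}}{(\rho\Lambda)^{3/2}}\gtrapprox\Big(\frac{|X|}{K\Lambda^{1+\alpha}}\Big)^{1/\alpha}(H')^{5/2}(\rho\Lambda)^{1/\alpha-1/2}.$$
Use (11) and raise to the power $\alpha$.

**(c)** Return to the original configuration and assume uniformity. Write $K=D^{\kappa+o(1)}$ and $K'=D^{\kappa'+o(1)}$. Apply Lemma 7 with $c_0=2k$. Since $g(j)\ge j-(k-g(k))$,
$$M(2k)=M(c)\le\kappa-(1-\alpha)c+2(k-g(k))+9.$$
The polynomials in a fibre of $S_{0,\min(c,k),c}$ lie in one plank and in a ball of radius $O(D^c)$. So also $M(c)\le\kappa'+\alpha c$. Averaging the two bounds with weights $\alpha$ and $1-\alpha$ eliminates $c$:
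$$M(2k)\le\alpha\kappa+(1-\alpha)\kappa'+2\alpha(k-g(k))+9.$$
This is (c). ∎

## 4. Estimates at a fixed frequency

Let $f=f_1+\sum_Rf_R$ be a smooth radial Littlewood–Paley decomposition. Here $R=2,4,8,\dots$, and $f_R$ has frequencies $|\xi|\sim R$. Put $\mathcal A_Rf=\mathcal Af_R$. The low-frequency term satisfies $\|\mathcal Af_1\|_\infty\lesssim\|f\|_p$ and needs no further attention.

Given $\varepsilon$, take $k$ as in Proposition 4. Choose $\Lambda=D^k$ with $R\le\Lambda^2\le4^kR$. From now on, constants may depend on $\varepsilon$, $\alpha$ and the Lebesgue exponents.

**Lemma 11.** *Let $\omega$ be a measure on $\mathcal Q$, supported in $B(0,C\Lambda^2)$ with $C$ absolute, such that $\omega(B(z,t))\le At^\alpha$ for $t\ge1$. Then*
$$\Big\|\sum_Ta_T1_T\Big\|_{L^q(\omega)}^q\lesssim\Lambda^{2\varepsilon}N\|a\|_{\ell^p}^q$$
*in each of the following cases.*

*(a) $1\le\alpha\le2$, $1\le p=q\le(7-\alpha)/2$ and $N=A\Lambda^{\alpha+1}$.*

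*(b) $1\le\alpha\le2$, $(p,q)=(2+1/\alpha,2\alpha+1)$ and $N=A\Lambda^{\alpha+1}$.*

*(c) $0<\alpha\le1$, $p=q=1+2\alpha$ and $N=A^\alpha(A')^{1-\alpha}\Lambda^{2\alpha}$, provided $\omega(T\cap B(z,t))\le A't^\alpha$ for all planks $T$ and all $t\ge1$.*

*Proof.* Let $\mathbb W$ be a set of planks, let $H\ge1$ be an integer, and put $\Omega=\{\sum_{T\in\mathbb W}1_T\ge H\}$. Assume $\omega(\Omega)>0$. The support of $\omega$ meets $O(\Lambda^6)\le\Lambda^7$ unit cubes. By pigeonholing, there is $\lambda>0$ such that the unit cubes $Q$ with $\omega(\Omega\cap Q)\sim\lambda$ carry a proportion $\gtrsim1/\log\Lambda$ of $\omega(\Omega)$.

Pick a point of $\Omega$ in each of these cubes, together with the directions of $H$ planks of $\mathbb W$ through it. This configuration has $W\le|\mathbb W|$ and $K\lesssim A/\lambda$. In case (c) it has $K'\lesssim A'/\lambda$, because the $O(1)$-neighbourhood of a plank is covered by $O(1)$ planks. The bounds in Proposition 4 are homogeneous of degree one in $(K,K')$, so
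$$H^q\omega(\Omega)\lesssim\Lambda^\varepsilon(\log\Lambda)N|\mathbb W|^{q/p}.$$
Summing over dyadic $H\le\Lambda$ treats the sequences $a=1_{\mathbb W}$.

For general $a$, normalize $\|a\|_p=1$. Only $O(\Lambda^4)$ planks meet the support of $\omega$. The coefficients of size at most $\Lambda^{-4}$ are handled by taking $\mathbb W$ to be all these planks. The others fall into $O(\log\Lambda)$ dyadic classes. ∎

**Lemma 12.** *Let $2\le p<\infty$. On $B\times I$, the function $|\mathcal A_Rf|$ is bounded by a sum of $O(1)$ functions of the form*
$$\sum_Ta_T1_T(R\Psi(x,r)),\qquad\|a\|_{\ell^p}\lesssim\Lambda^{3/p-1}\|f\|_p.$$
*Here $\Psi:\mathbb R^3\to\mathcal Q$ is, up to a rotation in $x$, one of the linear isomorphisms*
$$\Psi(x,r)(\theta)=x_1(1-\theta^2)+2x_2\theta\pm r(1+\theta^2).$$

*Proof.* We use the second dyadic decomposition, as in [SSS]. The multiplier of $\mathcal A(\cdot,r)$ is $J_0(r|\xi|)$. For $t\gtrsim1$ we have $J_0(t)=\sum_\pm e^{\pm it}b_\pm(t)$, with symbols $b_\pm$ of order $-1/2$.

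Fix a sign. After a finite partition of unity and a rotation, we may assume that $\xi/|\xi|$ lies on the arc
$$e(\theta)=\frac{(1-\theta^2,\,2\theta)}{1+\theta^2},\qquad\tfrac14\le\theta\le\tfrac34.$$
Split the multiplier smoothly into sectors of dimensions $\sim R\times R/\Lambda$ about the directions $e(\theta)$, $\theta\in\Theta_\Lambda$. Let $f_\theta$ be a smooth frequency projection of $f$ to a slightly larger sector. Interpolation between $p=2$ and $p=\infty$ gives $\sum_\theta\|f_\theta\|_p^p\lesssim\|f\|_p^p$.

Since $R\le\Lambda^2$, the function $|\xi|-\xi\cdot e(\theta)$ has bounded derivatives after the sector is rescaled to unit size. Integration by parts therefore bounds the kernel of the $\theta$-piece by a constant times
$$\Lambda^2\big(1+R|x\cdot e(\theta)\pm r|+\Lambda|x\cdot e(\theta)^\perp|\big)^{-3}.$$
For $z=R\Psi(x,r)$ we have
$$z(\theta)=R(1+\theta^2)(x\cdot e\pm r),\qquad z'(\theta)=2R\theta(x\cdot e\pm r)+2R\,x\cdot e^\perp.$$
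So the kernel bound is comparable to $\Lambda^2(1+|\pi_\theta z|)^{-3}$, where $\pi_\theta z=(z(\theta),z'(\theta)/\Lambda)$.

For a plank $T$ with indices $(\theta,i,j,l)$ that meets $R\Psi(B\times I)$, put
$$a_T=C\Lambda^2\int\big(1+|(i,j)-\pi_\theta R\Psi(y,0)|\big)^{-3}|f_\theta(y)|\,dy.$$
Put $a_T=0$ for the other planks. These coefficients give the pointwise bound.

The map $y\mapsto\pi_\theta R\Psi(y,0)$ has Jacobian $\sim\Lambda^3$. So the weight in the integral has total mass $\sim\Lambda^{-3}$. Its sum over $(i,j)$ is bounded, and only $O(1)$ values of $l$ occur. Hölder's inequality gives $\sum_Ta_T^p\lesssim\Lambda^{3-p}\sum_\theta\|f_\theta\|_p^p$. ∎

**Proposition 13.** *Let $1\le\alpha\le2$. Suppose that $2\le p=q\le(7-\alpha)/2$, or that $(p,q)=(2+1/\alpha,2\alpha+1)$. If $\mu$ is a measure on $B\times I$ with $\langle\mu\rangle_\alpha\le1$, then for every $\varepsilon>0$,*
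$$\|\mathcal A_Rf\|_{L^q(\mu)}\lesssim R^{\frac3{2p}-\frac12-\frac{\alpha-1}{2q}+\varepsilon}\|f\|_p. \tag{12}$$
*The same bound holds for the $L^q(B,\nu;L^\infty(I))$ norm if $\langle\nu\rangle_\alpha\le1$.*

*Proof.* Combine Lemma 12 with Lemma 11(a) or (b). Take $\omega$ to be the image of $\mu$ under $R\Psi$, so that $A\sim R^{-\alpha}$. For the last assertion, linearize the supremum by a Borel function $r(x)$. The image $\mu$ of $\nu$ under $x\mapsto(x,r(x))$ has $\langle\mu\rangle_\alpha\le1$. ∎

Apart from $\varepsilon$, the exponent in (12) vanishes when $(1/p,1/q)$ is one of
$$V_1=\Big(\frac1{4-\alpha},\frac1{4-\alpha}\Big),\qquad V_2=\Big(\frac\alpha{2\alpha+1},\frac1{2\alpha+1}\Big).$$
If $\alpha>1$, it is negative at $p=q=(7-\alpha)/2>4-\alpha$.

## 5. The vertices with finite $s$

**Proposition 14.** *Let $\nu$ be a measure on $B$ with $\langle\nu\rangle_\alpha\le1$. Put*
$$(p,s)=\Big(1+2\alpha,\frac{1+2\alpha}{1-\alpha}\Big)\ \text{ if }0<\alpha<1,\qquad(p,s)=\Big(\alpha,\frac\alpha{2-\alpha}\Big)\ \text{ if }1<\alpha<2.$$
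*Then $\|\mathcal A_Rf\|_{L^p(\nu;L^s(I))}\lesssim R^\varepsilon\|f\|_p$ for every $\varepsilon>0$.*

*Proof.* Let $E'\subset B$ and $E\subset E'\times I$ be Borel sets. Suppose that every slice $E_x=\{r:(x,r)\in E\}$ has length at most $\eta\le1$. It suffices to prove
$$\int_E|\mathcal A_Rf|\,dr\,d\nu\lesssim(R/\eta)^\varepsilon\eta^{1/s'}\nu(E')^{1/p'}\|f\|_p. \tag{13}$$

To see this, let $\|f\|_p=1$, so that $|\mathcal A_Rf|\lesssim R^2$. For dyadic $\lambda$ and $\eta$, let $E'$ be the set of $x$ for which $\{r:|\mathcal A_Rf(x,r)|\sim\lambda\}$ has length in $(\eta/2,\eta]$. Let $E$ be the corresponding part of the level set. Then (13) gives $\lambda\eta^{1/s}\nu(E')^{1/p}\lesssim(R/\eta)^\varepsilon$, which bounds the mixed norm on $E$. The parts with $\lambda\le1$ or $\eta\le R^{-2s}$ contribute $O(1)$, and only $O(\log^2R)$ pairs $(\lambda,\eta)$ remain.

**The case $1/2\le\alpha<1$.** Here $p\ge2$. Let $\omega$ be the image of $1_E\,dr\,d\nu$ under $R\Psi$. For a fixed $x$ and a fixed plank $T$, the set of $r$ with $R\Psi(x,r)\in T$ has length at most $1/R$. So Lemma 11(c) applies with $A\sim\eta R^{-\alpha}$ and $A'\sim R^{-1-\alpha}$, giving $N\sim\eta^\alpha R^{\alpha-1}$. Since $\Lambda^{3-p}\sim R^{1-\alpha}$, Lemma 12 yields
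$$\int_E|\mathcal A_Rf|^p\,dr\,d\nu\lesssim R^\varepsilon\eta^\alpha\|f\|_p^p.$$
Hölder's inequality gives (13), because $\alpha/p+1/p'=1/s'$.

**Reduction in the other two cases.** Put $U(y)=\nu\{x:(x,|x-y|)\in E\}\le1$. Polar coordinates give
$$\int_E|\mathcal A_Rf|\,dr\,d\nu\le\int|f_R|\,U,\qquad\int U\lesssim\eta\,\nu(E').$$
We will prove
$$|\{U>t\}|\lesssim t^{-p'-\varepsilon}\eta^{p'/s'}\nu(E')\qquad(0<t\le1). \tag{14}$$
Let $\gamma=\alpha$ if $\alpha<1/2$, and $\gamma=\alpha-1$ if $1<\alpha<2$. Then $p'/s'=1+\gamma(p'-1)$, which equals $3/2$ and $2$ respectively. Use the $L^1$ bound where $U\le\eta^\gamma$, and (14) elsewhere. This gives $\int U^{p'}\lesssim\eta^{p'/s'-\varepsilon}\nu(E')$, and hence (13).

For distinct $x,x'\in B$, the map $y\mapsto(r,r')=(|y-x|,|y-x'|)$ is two-to-one off a line. Its Jacobian is $\sin\psi$, where $\psi$ is the angle between $x-y$ and $x'-y$. The cosine rule gives
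$$|x-x'|^2-(r-r')^2=4rr'\sin^2(\psi/2). \tag{15}$$
For $r,r'\ge1/2$ we therefore have $\sin\psi\sim\psi$.

**The case $0<\alpha<1/2$.** Let $d=ct^{1/\alpha}$, with $c$ so small that every ball of radius $d$ has measure at most $t/2$. If $U(y)>t$, the pairs $(x,x')$ with $|x-x'|\ge d$ account for at least half of $U(y)^2$. Integrating in $y$ and using (15),
$$t^2|\{U>t\}|\lesssim\int_E\int_E\frac{1_{|x-x'|\ge d}\ dr'\,d\nu(x')\,dr\,d\nu(x)}{|x-x'|^{1/2}\,\big||x-x'|-|r-r'|\big|^{1/2}}.$$
The $r'$-integral is over a set of length at most $\eta$, so it is $O(\eta^{1/2}|x-x'|^{-1/2})$. Since $\alpha<1/2$,
$$\int_{|x-x'|\ge d}|x-x'|^{-1/2}\,d\nu(x')\lesssim d^{\alpha-1/2}.$$
Thus $|\{U>t\}|\lesssim t^{-1-1/(2\alpha)}\eta^{3/2}\nu(E')$, which gives (14).

**The case $1<\alpha<2$.** Let $\phi=ct^{1/(\alpha-1)}$. For fixed $x$ and $y$ with $|x-y|\in I$, the points $x'\in B$ with $\psi\le\phi$ lie in a strip of width $O(\phi)$. They have measure $O(\phi^{\alpha-1})$, which is at most $t/2$ if $c$ is small. As before,
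$$t^2|\{U>t\}|\lesssim\int_E\int_E\frac{1_{\psi>\phi}}{\psi}\,dr'\,d\nu(x')\,dr\,d\nu(x),$$
where the integrand is zero if the two circles do not cross.

Let $\delta=c'\phi^2$ with $c'$ small, and put $C_\delta(x,r)=\{y:||y-x|-r|\le\delta\}$. Suppose $\psi>\phi$. Changing $r$ and $r'$ by at most $\delta$ changes the left side of (15) by $O(\delta)$, so the new circles still cross at an angle $\sim\psi$. Hence
$$|C_\delta(x,r)\cap C_\delta(x',r')|\gtrsim\delta^2/\psi.$$
It follows that
$$t^2|\{U>t\}|\lesssim\|U_\delta\|_2^2,\qquad U_\delta=\delta^{-1}\int_E1_{C_\delta(x,r)}\,dr\,d\nu(x).$$

Take a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $B(0,2)$ and with $\hat\varphi$ compactly supported. Put $\varphi_\delta=\delta^{-2}\varphi(\cdot/\delta)$. For $F\ge0$ we have $\delta^{-1}\int_{C_\delta(x,r)}F\lesssim\mathcal A(F*\varphi_\delta)(x,r)$. Proposition 13 with $p=q=2$, summed over frequencies $\lesssim1/\delta$, gives
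$$\int U_\delta F\lesssim\eta\int_{E'}\sup_{r\in I}\mathcal A(F*\varphi_\delta)\,d\nu\lesssim\eta\,\nu(E')^{1/2}\delta^{-(2-\alpha)/4-\varepsilon}\|F\|_2.$$
By duality, $t^2|\{U>t\}|\lesssim\phi^{-(2-\alpha)-4\varepsilon}\eta^2\nu(E')$. Since $2+\frac{2-\alpha}{\alpha-1}=p'$ and $\varepsilon$ is arbitrary, (14) follows. ∎

## 6. Proofs of the main results

### Sufficiency in Theorem 1

Normalize $\langle\nu\rangle_\alpha=1$, and write $(a,b,c)=(1/p,1/q,1/s)$. By Hölder's inequality in $x$, we may assume $b\le a$. Then $\Phi=\max(\ell_1,\ell_2,\ell_3)$, where
$$\ell_1=a-\alpha b,\qquad\ell_2=\tfrac12\big(3a-1-(\alpha-1)_+b\big),\qquad\ell_3=2a-1.$$

Call a triple *good* if $\mathcal A_R$ has norm $O(R^\varepsilon)$ for these exponents, for every $\varepsilon>0$ and uniformly in $\nu$. The good triples form a convex set, by the Riesz–Thorin theorem for mixed norms [BP]. Increasing $c$ preserves goodness. By polar coordinates, (1) holds whenever $s\le p$. In particular $(0,0,0)$, $(1,0,1)$ and $(1,1,1)$ are good.

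Put $V_0=(\frac1{1+2\alpha},\frac1{1+2\alpha})$ and $V_3=(\frac1\alpha,\frac1\alpha)$. For each $\alpha$, the triangle $0\le b\le a\le1$ is covered by the convex hulls of the vertex sets in the following table.

| Range of $\alpha$ | Vertices $(a,b)$ | Value of $c$ |
|---|---|---|
| $0<\alpha\le1$ | $(0,0),\ V_0,\ (1,0)$ | $\ell_1$ |
| $0<\alpha\le1$ | $V_0,\ (1,0),\ (1,1)$ | $\ell_2$ |
| $1<\alpha\le2$ | $(0,0),\ V_1,\ V_2$ | $0$ |
| $1<\alpha\le2$ | $(0,0),\ V_2,\ (1,0)$ | $\ell_1$ |
| $1<\alpha\le2$ | $V_1,\ V_2,\ (1,0),\ V_3$ | $\ell_2$ |
| $1<\alpha\le2$ | $V_3,\ (1,0),\ (1,1)$ | $\ell_3$ |

Every listed vertex, with the listed value of $c$, is good by Propositions 13 and 14 or by the trivial bounds. For the two values of $\alpha$ omitted from Proposition 14, note that $V_0=V_1$ when $\alpha=1$, and $V_3=V_1$ when $\alpha=2$. Hence every point of
$$\mathcal R=\{0\le b\le a\le1,\ \max(0,\Phi)\le c\le1\}$$
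is good. This includes the boundary assertion in Section 1.

There is also a triple $\mathbf x_0=(a_0,a_0,c_0)$ at which $\mathcal A_R$ has norm $O(R^{-\beta})$ for some $\beta>0$. If $\alpha>1$, Proposition 13 provides $a_0=2/(7-\alpha)$ and $c_0=0$. If $\alpha\le1$, apply (12) to the $(1+\alpha)$-dimensional measure $d\nu\,dr$. This provides $a_0=c_0=2/(6-\alpha)$.

Now let $\mathbf x=(a,b,c)$ satisfy $c>\Phi$. We may assume $c<a$, which forces $b>0$ and $a<1$. For small $\lambda>0$, the point $\mathbf x'=\mathbf x+\lambda(\mathbf x-\mathbf x_0)$ lies in $\mathcal R$. Indeed, the strict inequalities persist, and $b\le a$ is preserved. The condition $c\ge0$ is preserved because $c_0=0$ when $\alpha>1$, while $c>\ell_1\ge0$ when $\alpha\le1$.

Interpolation between $\mathbf x'$ and $\mathbf x_0$ gives a negative power of $R$ at $\mathbf x$. Summing over $R$ proves (1) for $f\in C_c$. Monotone convergence extends it to nonnegative lower semicontinuous functions. Finally, for any nonzero Borel $f\in L^p$, the function $|f|$ has such a majorant with $L^p$ norm arbitrarily close to $\|f\|_p$. Since $\mathcal A$ is positive, (1) follows. ∎

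### Necessity in Theorem 1

We recall the examples of [PW]. In each of them $\langle\nu\rangle_\alpha\lesssim1$, and we let $\delta\to0$.

1. Let $f$ be the indicator of $\{||y|-\frac32|\le2\delta\}$, and let $d\nu=\delta^{\alpha-2}1_{B(0,\delta)}dx$. Then $\mathcal Af=1$ for $x\in\operatorname{supp}\nu$ and $|r-\frac32|\le\delta$. So (1) requires $1/s\ge1/p-\alpha/q$. If $\alpha\le1$, superpose $\sim\delta^{-\alpha}$ translates of the set and the measure, spaced $\delta^\alpha$ apart along a short segment. This gives the same condition with $p$ in place of $q$. For $\alpha>1$ that condition is vacuous.

2. Let $f$ be the indicator of $\{|y_1-\frac32|\le10\delta,\ |y_2|\le10\sqrt\delta\}$. Let $\nu$ be uniform on $[0,\frac18]\times[0,\sqrt\delta]$, with mass $\delta^{(\alpha-1)_+/2}$. Then $\mathcal Af\gtrsim\sqrt\delta$ for $x\in\operatorname{supp}\nu$ and $|x_1+r-\frac32|\le\delta$. So (1) requires
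$$\frac1s\ge\frac3{2p}-\frac12-\frac{(\alpha-1)_+}{2q}.$$
If $\alpha>1$, superpose $\sim\delta^{-(\alpha-1)/2}$ vertical translates, spaced $\delta^{(\alpha-1)/2}$ apart. This gives the same condition with $p$ in place of $q$.

3. Let $f$ be the indicator of $B((\frac32,0),2\delta)$, and let $\nu$ be Lebesgue measure on $B$. For each $x\in B$ we have $\mathcal Af\gtrsim\delta$ on an interval of radii of length $\delta$. So (1) requires $1/s\ge2/p-1$.

Together these conditions give $1/s\ge\Phi$. ∎

### Proof of Theorem 2

First let $\mu$ be supported in $B\times I$. The range (3) is the triangle with vertices $(0,0)$, $V_1$, $V_2$, with the two closed edges through $V_2$ removed. By (12) and interpolation, $\mathcal A_R:L^p\to L^q(\mu)$ has norm $O(R^\varepsilon)$ on the closed triangle. At $p=q=(7-\alpha)/2$ the norm decays like a power of $R$. Interpolating as above gives a summable bound at every point of (3).

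For general $\mu$, cover $\mathbb R^2$ by boundedly overlapping translates of $B$. On each translate, $\mathcal Af$ depends only on the values of $f$ in the concentric ball of radius $3$. Since $q\ge p$, the local estimates can be summed. ∎

### Proof of Corollary 3

The exceptional set is Borel. Suppose its dimension exceeds the stated bound, and choose $\alpha$ strictly between the two. By Frostman's lemma, its intersection with some translate of $B$ carries a nonzero measure $\nu$ with $\langle\nu\rangle_\alpha<\infty$. The hypotheses give $1/s>\Phi$ for $q=p$. Apply Theorem 1 to $|f|$ restricted to a large ball. It follows that $\mathcal A|f|(x,\cdot)\in L^s(I)$ for $\nu$-almost every $x$, a contradiction. ∎

## References

[BP] A. Benedek and R. Panzone, The spaces $L^p$, with mixed norm, *Duke Math. J.* 28 (1961).

[B] J. Bourgain, Averages in the plane over convex curves and maximal operators, *J. Analyse Math.* 47 (1986).

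[CDK] A. Chang, G. Dosidis and J. Kim, Nikodym sets and maximal functions associated with spheres, arXiv:2210.08320.

[FLO] K. Fässler, J. Liu and T. Orponen, On the Hausdorff dimension of circular Furstenberg sets, *Discrete Analysis* (2024).

[GOS] S. Gan, C. Oh and J. Shin, Sharp helical maximal estimates in all dimensions, arXiv:2610.37250.

[HKL] S. Ham, H. Ko and S. Lee, Circular average relative to fractal measures, arXiv:2110.11185.

[MT] A. Marcus and G. Tardos, Intersection reverse sequences and geometric applications, *J. Combin. Theory Ser. A* 113 (2006).

[OO] D. Oberlin and R. Oberlin, Spherical means and pinned distance sets, *Commun. Korean Math. Soc.* 30 (2015).

[OS] T. Orponen and P. Shmerkin, On the Hausdorff dimension of Furstenberg sets and orthogonal projections in the plane, *Duke Math. J.* 172 (2023).

[PW] Y. Pang and C. Wang, Weighted mixed-norm estimates for circular averages and exceptional set estimates for the wave equation, arXiv:2604.10264.

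[PYZ] M. Pramanik, T. Yang and J. Zahl, A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb R^3$, arXiv:2207.02259.

[S] W. Schlag, A generalization of Bourgain's circular maximal theorem, *J. Amer. Math. Soc.* 10 (1997).

[SSS] A. Seeger, C. Sogge and E. Stein, Regularity properties of Fourier integral operators, *Ann. of Math.* 134 (1991).

[W1] T. Wolff, An improved bound for Kakeya type maximal functions, *Rev. Mat. Iberoamericana* 11 (1995).

[W2] T. Wolff, A Kakeya-type problem for circles, *Amer. J. Math.* 119 (1997).

[W3] T. Wolff, Local smoothing type estimates on $L^p$ for large $p$, *Geom. Funct. Anal.* 10 (2000).

[X] X. Xie, Falconer estimate for circular and cinematic Furstenberg problem, arXiv:2610.35213.
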